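# Descent for derived Azumaya algebras via mapping modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the categorified Beauville–Laszlo theorem of Binda and Porta. Working with compact objects throughout, we reduce it to computations with one fibre sequence of modules. The proof needs no dualizability, no semiorthogonal decompositions, and not even the Beauville–Laszlo theorem for complexes. We also prove their second main theorem, on formal GAGA. There we obtain formal injectivity for $\mathrm H^2(-,\mathbb G_m)$ directly from Grothendieck's existence theorem, without Toën's theorem or Tannaka duality.

## 1. Introduction

Let $Y$ be a quasi-compact and quasi-separated derived scheme. Toën [To] showed that every class in $\mathrm H^2_{\text{ét}}(Y,\mathbb G_m)$, torsion or not, is represented by a category. More precisely, let $\mathrm{Pr}^{\mathrm L,\omega}_Y$ be the symmetric monoidal ∞-category of compactly generated $\mathrm{QCoh}(Y)$-linear ∞-categories, with the functors that preserve colimits and compact objects. Write $\mathsf{dAz}(Y)$ for its groupoid of invertible objects, and put $\mathrm{dBr}(Y)=\pi_0\,\mathsf{dAz}(Y)$. By [To, 2.5, 3.12, 4.8], this is the group of Morita classes of derived Azumaya algebras, and there is a natural bijection

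$$\mathrm{dBr}(Y)\simeq \mathrm H^2_{\text{ét}}(Y,\mathbb G_m)\times \mathrm H^1_{\text{ét}}(Y,\mathbb Z). \tag{1.1}$$

Descent questions for Brauer classes thus become descent questions for categories. Binda and Porta [BP] settled two of them:

1. gluing along a formal neighbourhood;
2. restriction to the formal completion of a proper family.

Our main purpose is to simplify the proof of the first result. We also prove the second, with a more elementary argument for its cohomological part.

### 1.1. Beauville–Laszlo

Let $T=\operatorname{Spec}B\to S=\operatorname{Spec}A$ be a map of derived affine schemes, and let $I\subseteq\pi_0A$ be a finitely generated ideal. Put $U=S\smallsetminus V(I)$ and $V=T\times_SU$. Suppose that $A\to B$ induces an equivalence on derived $I$-completions. The following statement categorifies [BL].

**Theorem A** ([BP, Theorem 1.1]; see Theorem 3.2 and Corollary 3.3). *Restriction is a symmetric monoidal equivalence*
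$$\mathrm{Pr}^{\mathrm L,\omega}_S\xrightarrow{\ \sim\ }\mathrm{Pr}^{\mathrm L,\omega}_T\times_{\mathrm{Pr}^{\mathrm L,\omega}_V}\mathrm{Pr}^{\mathrm L,\omega}_U .$$
*Hence $\mathsf{dAz}(S)\simeq\mathsf{dAz}(T)\times_{\mathsf{dAz}(V)}\mathsf{dAz}(U)$, and there is a Mayer–Vietoris sequence relating units, derived Picard groups and derived Brauer groups.*

The only earlier proof we know is [BP, §3]. It starts from the Beauville–Laszlo theorem for complexes [SAG, 7.4.0.1] and glues presentable categories. It uses dualizability to commute tensor products with pullbacks. It then proves that the glued category is compactly generated, using the semiorthogonal decompositions of [SAG, §7]. Finally it compares pullbacks in three ambient ∞-categories.

We glue the subcategories of compact objects instead. Compact generation and preservation of compact objects are then automatic, and base change simply tensors the mapping modules. The proof shows that restriction is conservative and that the counit of its adjunction is invertible, so the unit never has to be computed.

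Two ingredients are old, and we prove both in the text.

- Lemma 3.7 is the usual fracture-square computation; compare [DG], [Bh, §5] and [HR1].
- Lemma 3.8 is Thomason's trick [TT, Ne]. It was used to glue generators in [BV], [To] and [BP], and our generators are of the same two kinds as theirs.

The related fracture squares of [NPR] and [Ji, §2.2] express a given category as a pullback. This corresponds to the unit of the adjunction.

### 1.2. Formal GAGA

Let $R$ be a noetherian ring, $I\subseteq R$ an ideal and $X$ a proper $R$-scheme. Let $X_n$ be the derived base change of $X$ to $R/I^{n+1}$, and let $\mathfrak X=\operatorname{colim}X_n$. Put
$$\mathrm{dBr}(\mathfrak X)=\pi_0\lim_n\mathsf{dAz}(X_n),\qquad \mathrm{Br}(\mathfrak X)=\mathrm H^2\big(\lim_n\mathrm R\Gamma_{\text{ét}}(X_n,\mathbb G_m)\big).$$
For a derived scheme $Y$, put $\mathrm{Br}(Y)=\mathrm H^2_{\text{ét}}(Y,\mathbb G_m)$. Let $\mathsf{SmPr}(Y)\subseteq\mathrm{Pr}^{\mathrm L,\omega}_Y$ be the full subcategory of smooth and proper (that is, dualizable) objects.

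**Theorem B** ([BP, Theorem 1.3]; see §4). *Suppose that $R$ is $I$-complete.*

1. *The functor $\mathsf{SmPr}(X)\to\lim_n\mathsf{SmPr}(X_n)$ is fully faithful. So is its restriction to invertible objects.*
2. *The maps $\mathrm{dBr}(X)\to\mathrm{dBr}(\mathfrak X)$ and $\mathrm{Br}(X)\to\mathrm{Br}(\mathfrak X)$ are injective.*
3. *If $R$ is a complete local ring and $\ell$ is a prime invertible in $R$, there is an exact sequence*
$$0\to\operatorname{Pic}(X)/\ell\to\lim_n\big(\operatorname{Pic}(X_n)/\ell\big)\xrightarrow{\ \rho\ }{\lim_n}^1\operatorname{Pic}(X_n)$$
*with $\operatorname{Im}\rho\simeq\ker\big(\mathrm{Br}(X)[\ell]\to\lim_n\mathrm{Br}(X_n)\big)$.*

*Statement (2) also holds if $R$ is henselian local, $I$ is its maximal ideal, and $R\to\widehat R$ has geometrically regular fibres.*

Geisser and Morin [GM] proved injectivity for $\mathrm{Br}$ when $X$ is regular and flat over $\mathbb Z_p$. Binda and Porta deduce the general case from (1) and Toën's theorem (1.1). Kresch and Mathur [KM, §3] deduce it from Tannakian algebraization of morphisms [BHL, HR2]. We start from the same tensor functor as [KM], but show that it trivializes the gerbe directly, so that no reconstruction theorem is needed.

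We claim no simplification of the remaining parts of Theorem B. Their proofs are already short, and we include them following [BP].

## 2. Review of Morita theory for small categories

Let $\mathrm{Cat}^{\mathrm{perf}}$ be the ∞-category of small idempotent complete stable ∞-categories and exact functors. Ind-completion identifies it, as a symmetric monoidal ∞-category, with the stable part of $\mathrm{Pr}^{\mathrm L,\omega}$ [BGT, §3.1]. Since $\mathrm{QCoh}(Y)=\operatorname{Ind}\mathrm{Perf}(Y)$, we obtain
$$\mathrm{Pr}^{\mathrm L,\omega}_Y\simeq\mathrm{Cat}_Y:=\mathrm{Mod}_{\mathrm{Perf}(Y)}(\mathrm{Cat}^{\mathrm{perf}}),$$
compatibly with tensor products and pullback.

Define $\mathrm{Cat}_A$ in the same way for any $\mathbb E_\infty$-ring $A$, connective or not. If $Y$ is quasi-affine, then $\mathrm{QCoh}(Y)\simeq\mathrm{Mod}_{\Gamma(Y,\mathcal O)}$ [SAG, §2.4.1], so $\mathrm{Cat}_Y\simeq\mathrm{Cat}_{\Gamma(Y,\mathcal O)}$.

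A family of objects *generates* a category if it lies in no proper thick subcategory. An exact functor is fully faithful as soon as it induces equivalences on the mapping spectra between generators. A fully faithful functor in $\mathrm{Cat}^{\mathrm{perf}}$ is an equivalence if its image generates.

We use three standard facts.

**(2.1) Mapping modules.** Objects $x,y$ of $\mathcal C\in\mathrm{Cat}_A$ have a mapping $A$-module $\hom(x,y)$. For a perfect module $P$ one has $\hom(x,P\otimes y)\simeq P\otimes_A\hom(x,y)$. Limits in $\mathrm{Cat}_A$ are computed on underlying ∞-categories, and mapping modules in a limit are the limits of the mapping modules.

**(2.2) Base change.** For $A\to A'$, restriction of scalars has the left adjoint $\mathcal C\mapsto\mathcal C_{A'}=\mathrm{Perf}(A')\otimes_{\mathrm{Perf}(A)}\mathcal C$. The images $x_{A'}$ of the objects $x\in\mathcal C$ generate $\mathcal C_{A'}$, and
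$$\hom(x_{A'},y_{A'})\simeq A'\otimes_A\hom(x,y).$$
Indeed, $\operatorname{Ind}(\mathcal C_{A'})$ is the ∞-category of $A'$-modules in $\operatorname{Ind}\mathcal C$ [HA, 4.8.4.6], and $x_{A'}$ is the free module on the compact object $x$.

**(2.3) Cofibres.** The cofibre of $F\colon\mathcal C\to\mathcal D$ in $\mathrm{Cat}_A$ is the idempotent completion of the Verdier quotient of $\mathcal D$ by the thick subcategory generated by $F(\mathcal C)$ [BGT, §5.1]. An object of $\mathcal D$ vanishes in the cofibre exactly when it lies in that subcategory. Base change is a left adjoint, so it preserves cofibres.

## 3. The Beauville–Laszlo theorem for categories

We keep the notation of §1.1. Unadorned tensor products are over $A$. Put $L=\Gamma(U,\mathcal O)$. The Čech complex shows that $\Gamma(V,\mathcal O)\simeq B\otimes L$.

**Assumption 3.1.** The map $A^\wedge_I\to B^\wedge_I$ is an equivalence.

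Since $U$ and $V$ are quasi-affine, the first assertion of Theorem A reads as follows.

**Theorem 3.2.** *The symmetric monoidal functor*
$$\Phi\colon\mathrm{Cat}_A\longrightarrow\mathrm{Cat}_B\times_{\mathrm{Cat}_{B\otimes L}}\mathrm{Cat}_L,\qquad\mathcal C\longmapsto(\mathcal C_B,\mathcal C_L),$$
*is an equivalence.*

Write $\mathrm{dPic}(Y)$ for the Picard group of $\mathrm{Perf}(Y)$, and $\mathcal O(Y)^\times$ for the units of $\pi_0\Gamma(Y,\mathcal O)$.

**Corollary 3.3.** *Smooth and proper categories glue in the same way, and so do invertible ones. There is an exact sequence*
$$\begin{aligned}
\pi_1\Gamma(V,\mathcal O)&\to\mathcal O(S)^\times\to\mathcal O(T)^\times\oplus\mathcal O(U)^\times\to\mathcal O(V)^\times\\
&\to\mathrm{dPic}(S)\to\mathrm{dPic}(T)\oplus\mathrm{dPic}(U)\to\mathrm{dPic}(V)\\
&\to\mathrm{dBr}(S)\to\mathrm{dBr}(T)\oplus\mathrm{dBr}(U)\to\mathrm{dBr}(V).
\end{aligned}$$

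*Proof.* Passing to dualizable or to invertible objects commutes with limits of symmetric monoidal ∞-categories. The loop space of $\mathsf{dAz}(Y)$ is the Picard groupoid of $\mathrm{Perf}(Y)$, whose loop space is the space of units of $\Gamma(Y,\mathcal O)$. Take the homotopy sequence of the pullback square for $\mathsf{dAz}$. ∎

**Remark 3.4.** In [BP] the sequence begins with $0$. This agrees with ours when $T$ is classical, since then $\pi_1\Gamma(V,\mathcal O)=0$. In general the first term is needed. Take the square-zero extension $A=\mathbb Z\oplus\mathbb Q_p/\mathbb Z_p$, with $I=(p)$ and $B=A^\wedge_I$. Then $\pi_0B=\mathbb Z_p$ and $L=\mathbb Z[1/p]$, so the units $1+m$ with $m\in\mathbb Q_p/\mathbb Z_p$ become $1$ on both $T$ and $U$.

### 3.1. Setup

Define $K$ by the fibre sequence
$$K\longrightarrow A\longrightarrow L .$$
Say that an $A$-module $P$ *kills* $M$ if $P\otimes M=0$. A module killed by both $K$ and $L$ is zero. The next lemma is all we need to know about the geometry.

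**Lemma 3.5.**

1. *$K$ is the colimit of a sequence of perfect modules $K_n$ with $K_n\otimes L=0$. In particular, $K$ kills every $L$-module.*
2. *The map $K\to K\otimes B$ is an equivalence.*

*Proof.* Let $t_1,\dots,t_r$ generate $I$. By Čech descent, $L$ is the limit of the rings $A[t_j^{-1}:j\in J]$ over the nonempty subsets $J\subseteq\{1,\dots,r\}$. Hence
$$K\simeq\bigotimes_i\operatorname{fib}\big(A\to A[t_i^{-1}]\big)\simeq\operatorname{colim}_nK_n,\qquad K_n=\bigotimes_i\operatorname{fib}\big(t_i^n\colon A\to A\big).$$
Each ring in this finite limit kills $K_n$, which proves (1).

The derived completion of a module $M$ is $\operatorname{Hom}_A(K,M)$. The fibre of $M\to M^\wedge_I$ is therefore the $L$-module $\operatorname{Hom}_A(L,M)$. By (1), $K\otimes M\simeq K\otimes M^\wedge_I$. Now (2) follows from Assumption 3.1. ∎

An object of the target of $\Phi$ consists of $\mathcal D\in\mathrm{Cat}_B$, $\mathcal E\in\mathrm{Cat}_L$ and $\mathcal G\in\mathrm{Cat}_{B\otimes L}$, together with $B\otimes L$-linear equivalences
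$$\mathcal D_L\simeq\mathcal G\simeq\mathcal E_B .$$
Subscripts always denote base change from $A$. Note that $\mathcal D_L$ is also the base change of $\mathcal D$ along $B\to B\otimes L$, and similarly for $\mathcal E_B$.

By (2.2), $\Phi$ has a right adjoint $\Psi$, which sends this datum to
$$\mathcal C=\mathcal D\times_{\mathcal G}\mathcal E .$$
The counit consists of the functors
$$p\colon\mathcal C_B\to\mathcal D,\qquad q\colon\mathcal C_L\to\mathcal E$$
adjoint to the two projections, together with an identification $p_L\simeq q_B$.

### 3.2. Conservativity

**Lemma 3.6.** *The functor $\Phi$ is conservative.*

*Proof.* By Lemma 3.5(2), a module killed by $B$ is killed by $K$. So a module killed by $B$ and $L$ is zero.

Let $F$ be a morphism of $\mathrm{Cat}_A$ such that $F_B$ and $F_L$ are equivalences. By (2.2), the cofibre of $\hom(x,y)\to\hom(Fx,Fy)$ is killed by $B$ and $L$. Thus $F$ is fully faithful.

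The cofibre $\mathcal Q$ of $F$ satisfies $\mathcal Q_B=\mathcal Q_L=0$, so its mapping modules are also killed by $B$ and $L$. Thus $\mathcal Q=0$, and the image of $F$ generates. ∎

### 3.3. Effectivity of gluing data

Fix $\mathcal D,\mathcal E,\mathcal G$ and $\mathcal C$ as in §3.1.

**Lemma 3.7.** *The functors $p$ and $q$ are fully faithful.*

*Proof.* Let $x,y\in\mathcal C$ and $M=\hom(x,y)$. Let $M_{\mathcal D},M_{\mathcal E},M_{\mathcal G}$ be the mapping modules between their images. By (2.1) and (2.2),
$$M\simeq M_{\mathcal D}\times_{M_{\mathcal G}}M_{\mathcal E},\qquad L\otimes M_{\mathcal D}\simeq M_{\mathcal G}\simeq B\otimes M_{\mathcal E}.$$
We therefore have a map of fibre sequences whose lower row is $B$-linear:
$$\begin{array}{ccccc}
K\otimes M_{\mathcal D}&\longrightarrow&M&\longrightarrow&M_{\mathcal E}\\
\big\|&&\big\downarrow&&\big\downarrow\\
K\otimes M_{\mathcal D}&\longrightarrow&M_{\mathcal D}&\longrightarrow&M_{\mathcal G}.
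\end{array}$$

Tensor the upper row with $L$. By Lemma 3.5(1), this gives $L\otimes M\simeq L\otimes M_{\mathcal E}\simeq M_{\mathcal E}$.

Next tensor the upper row with $B$, and consider the induced map to the lower row. It is an equivalence on the left by Lemma 3.5(2), and on the right by the formula for $M_{\mathcal G}$. Hence $B\otimes M\simeq M_{\mathcal D}$.

By (2.2), $p$ and $q$ thus induce equivalences on the mapping modules between generators. ∎

**Lemma 3.8** (Thomason's trick). *For every $z\in\mathcal D_L$ there is $y\in\mathcal D$ with $y_L\simeq z\oplus z[1]$.*

*Proof.* Call an object of $\mathcal D_L$ *liftable* if it is equivalent to some $y_L$. We first show that the cofibre of any map $u\colon x_L\to y_L$ is liftable.

Put $L_n=\operatorname{cofib}(K_n\to A)$. These modules are perfect with colimit $L$, and the maps $\iota_n\colon y\to L_n\otimes y$ become invertible in $\mathcal D_L$. With $H=\hom(x,y)$, the colimit of the maps
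$$\hom(x,L_n\otimes y)\longrightarrow\hom\big(x_L,(L_n\otimes y)_L\big)\simeq\hom(x_L,y_L)$$
is the equivalence $L\otimes H\to L\otimes L\otimes H$. So $(\iota_n)_L\circ u\simeq v_L$ for some $n$ and some $v\colon x\to L_n\otimes y$. Then $\operatorname{cofib}(u)\simeq\operatorname{cofib}(v)_L$.

The liftable objects thus form a stable subcategory, so their retracts form a thick one. By (2.2), it is all of $\mathcal D_L$. Choose $z'$ such that $z\oplus z'$ is liftable. Its endomorphism $0\oplus\mathrm{id}_{z'}$ has cofibre $z\oplus z[1]$. ∎

**Proposition 3.9.** *The functors $p$ and $q$ are equivalences.*

*Proof.* By Lemma 3.7, it suffices to show that their images generate.

Let $e\in\mathcal E$. By Lemma 3.8, the image of $e\oplus e[1]$ in $\mathcal G\simeq\mathcal D_L$ lifts to $\mathcal D$. Hence $e\oplus e[1]$ lifts to $\mathcal C$, and $q$ is an equivalence.

It follows that $p_L\simeq q_B$ is an equivalence. So the cofibre $\mathcal Q$ of $p$ satisfies $\mathcal Q_L=0$. Let $d\in\mathcal D$ have image $\bar d\in\mathcal Q$. Then $L$ kills $\hom(\bar d,\bar d)$.

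Since $K_n\otimes L=0$, the object $K_n\otimes d$ vanishes in $\mathcal G$. It therefore lifts to the object $(K_n\otimes d,0)$ of $\mathcal C$, and so $K_n\otimes\bar d=0$. By (2.1), every $K_n$ kills $\hom(\bar d,\bar d)$, and hence so does $K$.

Thus $\hom(\bar d,\bar d)=0$, that is, $\bar d=0$. By (2.3), the image of $p$ generates. ∎

*Proof of Theorem 3.2.* The counit of $\Phi\dashv\Psi$ is invertible by Proposition 3.9. By a triangle identity, $\Phi$ sends the unit to an equivalence. By Lemma 3.6, the unit is invertible. ∎

## 4. Formal GAGA for Brauer classes

We return to the notation of §1.2. Except in Corollary 4.4, the ring $R$ is $I$-complete. The input is Grothendieck's existence theorem, in the two forms
$$\mathrm{Coh}(X)\simeq\lim_n\mathrm{Coh}(X_n^{\mathrm{cl}}),\qquad\mathrm{Perf}(X)\simeq\lim_n\mathrm{Perf}(X_n),$$
where $X_n^{\mathrm{cl}}$ is the classical truncation of $X_n$. See [EGA, 5.1.4] and [SAG, 8.5.0.3].

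### 4.1. Full faithfulness

**Theorem 4.1.** *The functor $\mathsf{SmPr}(X)\to\lim_n\mathsf{SmPr}(X_n)$ is fully faithful. In particular, $\mathrm{dBr}(X)\to\mathrm{dBr}(\mathfrak X)$ is injective.*

*Proof* (after [BP]). Let $\mathcal C,\mathcal D\in\mathrm{Cat}_X$ have pullbacks $\mathcal C_n,\mathcal D_n$ to $X_n$. If $\mathcal D$ is dualizable, then $\mathcal D\otimes-$ is a right adjoint. Applying it to $\mathrm{Perf}(X)\simeq\lim_n\mathrm{Perf}(X_n)$ gives $\mathcal D\simeq\lim_n\mathcal D_n$. Hence
$$\operatorname{Map}_X(\mathcal C,\mathcal D)\simeq\lim_n\operatorname{Map}_X(\mathcal C,\mathcal D_n)\simeq\lim_n\operatorname{Map}_{X_n}(\mathcal C_n,\mathcal D_n).$$
Invertible objects are dualizable, and a fully faithful functor is injective on equivalence classes. ∎

The argument applies equally to derived $X$, as long as $\mathrm{Perf}(X)\simeq\lim_n\mathrm{Perf}(X_n)$.

### 4.2. Formal injectivity for $\mathbb G_m$-gerbes

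In this subsection, $\mathrm{Coh}$ and $\mathrm{Qcoh}$ denote abelian categories.

**Proposition 4.2.** *The map $\mathrm{Br}(X)\to\mathrm{Br}(\mathfrak X)$ is injective.*

*Proof.* A class in the kernel is represented by a $\mathbb G_m$-gerbe $\pi\colon\mathfrak A\to X$ that admits compatible sections $s_n$ over the $X_n^{\mathrm{cl}}$. The pullbacks $s_n^*$ define a right exact symmetric monoidal functor
$$\tau\colon\mathrm{Coh}(\mathfrak A)\longrightarrow\lim_n\mathrm{Coh}(X_n^{\mathrm{cl}})\simeq\mathrm{Coh}(X),$$
with a monoidal isomorphism $\tau\pi^*\simeq\mathrm{id}$. On a noetherian algebraic stack, $\mathrm{Qcoh}=\operatorname{Ind}\mathrm{Coh}$ [LMB, 15.4]. So $\tau$ extends to a cocontinuous symmetric monoidal functor $\mathrm{Qcoh}(\mathfrak A)\to\mathrm{Qcoh}(X)$, still with $\tau\pi^*\simeq\mathrm{id}$.

Let $W$ be an affine scheme étale over $X$. Since $X$ is separated, $W=\operatorname{Spec}_X\mathcal B$ for a quasi-coherent algebra $\mathcal B$. The functor $\tau$ takes $\pi^*\mathcal B$-modules to $\mathcal B$-modules and preserves relative tensor products. It therefore induces symmetric monoidal functors
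$$\tau_W\colon\mathrm{Qcoh}(\mathfrak A_W)\longrightarrow\mathrm{Qcoh}(W),$$
compatible with restriction in $W$ and satisfying $\tau_W\pi_W^*\simeq\mathrm{id}$. In particular, $\tau_W$ is $\mathcal O(W)$-linear and takes line bundles to line bundles.

Let $\mathfrak P(W)$ be the groupoid of trivializations $\mathfrak A_W\simeq\mathrm B\mathbb G_{m,W}$ of banded gerbes, that is, of line bundles of weight one on $\mathfrak A_W$. Such bundles exist locally, any two are locally isomorphic, and their automorphisms are scalars. So $\mathfrak P$ is a $\mathbb G_m$-gerbe on $X$.

The functors $\tau_W$ define a morphism from $\mathfrak P$ to the gerbe of line bundles on $X$. By linearity it is the identity on $\mathbb G_m$, so it is an equivalence. The preimage of $\mathcal O_X$ is a global trivialization of $\mathfrak A$. ∎

### 4.3. Torsion classes and henselian bases

**Corollary 4.3.** *Statement (3) of Theorem B holds.*

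*Proof.* Put $H=\mathrm H^2_{\text{ét}}(X,\mu_\ell)$. By proper base change [SGA4, XII], $H$ and all the groups $\mathrm H^2_{\text{ét}}(X_n,\mu_\ell)$ restrict isomorphically to the cohomology of the closed fibre. The Kummer sequence gives an exact sequence
$$0\to\operatorname{Pic}(X)/\ell\to H\to\mathrm{Br}(X)[\ell]\to0,$$
and identifies $\operatorname{Pic}(X_n)/\ell$ with $\ker(H\to\mathrm{Br}(X_n))$.

The limit of these kernels is their intersection. This is the preimage in $H$ of $N=\ker(\mathrm{Br}(X)[\ell]\to\lim_n\mathrm{Br}(X_n))$. We obtain an exact sequence
$$0\to\operatorname{Pic}(X)/\ell\to\lim_n\big(\operatorname{Pic}(X_n)/\ell\big)\to N\to0 .$$
By Proposition 4.2, $N$ embeds in $\ker(\mathrm{Br}(\mathfrak X)\to\lim_n\mathrm{Br}(X_n))$. The Milnor sequence identifies this kernel with $\lim^1_n\operatorname{Pic}(X_n)$. Let $\rho$ be the composite. ∎

**Corollary 4.4.** *Statement (2) of Theorem B holds if $R$ is noetherian henselian local, $I$ is its maximal ideal, and $R\to\widehat R$ has geometrically regular fibres.*

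*Proof* (the approximation argument of [BČ, Lemma 2.1.3]). For a flat $R$-algebra $R'$, let $F(R')$ be either $\mathrm{Br}(X_{R'})$ or $\mathrm{dBr}(X_{R'})$. The functor $F$ commutes with filtered colimits by continuity of étale cohomology [SGA4, VII, §5], together with (1.1) in the second case. The schemes $X$ and $X_{\widehat R}$ have the same formal completion. So it suffices to show that $F(R)\to F(\widehat R)$ is injective.

By Popescu's theorem [Po], $\widehat R$ is a filtered colimit of smooth $R$-algebras. A class in the kernel vanishes over one of them, say $R'$. As $R$ is henselian, the point $R'\to\widehat R\to R/I$ lifts to an $R$-algebra map $R'\to R$. Pulling back along it shows that the class is zero. ∎

This completes the proof of Theorem B.

## References

- [BL] A. Beauville, Y. Laszlo, *Un lemme de descente*, C. R. Acad. Sci. Paris 320 (1995).
- [Bh] B. Bhatt, *Algebraization and Tannaka duality*, arXiv:1404.7483.
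- [BHL] B. Bhatt, D. Halpern-Leistner, *Tannaka duality revisited*, Adv. Math. 316 (2017).
- [BP] F. Binda, M. Porta, *Descent problems for derived Azumaya algebras*, arXiv:2107.03914.
- [BGT] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).
- [BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003).
- [BČ] A. Bouthier, K. Česnavičius, *Torsors on loop groups and the Hitchin fibration*, arXiv:1908.07480.
- [DG] W. Dwyer, J. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. 124 (2002).
- [EGA] A. Grothendieck, *Éléments de géométrie algébrique III*, première partie, Publ. Math. IHÉS 11 (1961).
- [GM] T. Geisser, B. Morin, *On the kernel of the Brauer–Manin pairing*, 2021.
- [HR1] J. Hall, D. Rydh, *Mayer–Vietoris squares in algebraic geometry*, arXiv:1606.08517.
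- [HR2] J. Hall, D. Rydh, *Coherent Tannaka duality and algebraicity of Hom-stacks*, Algebra Number Theory 13 (2019).
- [Ji] Y. Jin, *Chromatic purity of dualizable categories*, arXiv:2609.26497.
- [KM] A. Kresch, S. Mathur, *Formal GAGA for gerbes*, arXiv:2305.19114.
- [LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
- [NPR] N. Naumann, L. Pol, M. Ramzi, *A symmetric monoidal fracture square*, arXiv:2411.05467.
- [Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. ENS 25 (1992).
- [Po] D. Popescu, *General Néron desingularization and approximation*, Nagoya Math. J. 104 (1986).
- [SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Springer, 1972–73.
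- [TT] R. Thomason, T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, The Grothendieck Festschrift III, 1990.
- [To] B. Toën, *Derived Azumaya algebras and generators for twisted derived categories*, Invent. Math. 189 (2012).
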